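\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\Pp}{P_{\mathrm{pair}}}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{The Sharp Form of the Cordero--Torregrosa Conjecture:\\
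Optimal Order for Every Budget of\\ Function and Jacobian Evaluations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the highest order that a memoryless method for nonlinear systems can guarantee with $N_F$ function values and $N_J$ Jacobians, for every budget $(N_F,N_J)$ and every dimension $n\ge N_F+N_J$. The answer is an integer $P(N_F,N_J)$, given by a finite maximum over products of explicit $2\times2$ matrices. It is attained in every dimension by composing four kinds of steps, which require only linear algebra. Conversely, for each deterministic method, with arbitrary rules and unrestricted nodes, we construct one entire field on which every larger exponent fails. The Cordero--Torregrosa bound $2^{N_F+N_J-1}$ is thereby replaced by an exact value. In particular, $P\le2^{N_F/2}3^{N_J/2}$, with $P(2k,2k)=6^k$, and $P(k,lk)=(2l)^k$ for $l\ge2$. We also find the exact optimal order under paired evaluations. The upper bound follows two exponents, which measure what is known about the root and about the Jacobian at the root, and uses orthogonal polynomials to limit their joint growth.
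\end{abstract}

{\small\tableofcontents}

\section{Introduction}
A multipoint method for a system $F(x)=0$ evaluates $F$ and its Jacobian $DF$ a few times and combines the results into a new approximation. The basic design question is how high the order can be when the numbers $N_F$ and $N_J$ of these evaluations are prescribed. A complete answer has two parts: a barrier that no method can pass, and a method that reaches it.

For one equation and $d$ evaluations, Kung and Traub \cite{KT} constructed methods of order $2^{d-1}$ and conjectured that they are optimal. Their conjecture was proved by Colbrook \cite{Colbrook}. For systems, Arroyo, Cordero, and Torregrosa \cite{ACT} proposed the bound
\begin{equation}\label{eq:CT}
p\le2^{N_F+N_J-1},
\end{equation}
which has since served as a definition of optimality. Castro Mar\'in \cite{Castro} proved \eqref{eq:CT} for all budgets and arbitrary rules. He also obtained a smaller bound when each Jacobian node is a function node, and left the attainability of both bounds open. His test fields are nonlinear in a single variable. The resulting barriers are therefore scalar ones, and do not measure the additional difficulty of a system.

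We determine the optimal order for systems. The answer is expressed by linear maps acting on pairs of exponents:
\begin{equation}\label{eq:letters}
\begin{aligned}
(b,c)\sA&=(b+c,\,c),&\qquad (b,c)\sB&=(2b+c,\,b),\\
(b,c)\sC&=(2b,\,b+c),& (b,c)\sR_l&=(2lb,\,lb)\quad(l\ge2).
\end{aligned}
\end{equation}
Here $b$ is the order of an approximate root and $c$ is the order of an approximate Jacobian. Each letter stands for a step with one function evaluation. The \emph{costs} of $\sA,\sB,\sC,\sR_l$ are $0,1,1,l$, the numbers of Jacobians they use. Words act from left to right, and the cost of a word is the sum of the costs of its letters. Put
\begin{equation}\label{eq:P}
P(N_F,N_J)=\max\bigl\{b:\ (b,c)=(1,0)W,\ \ \operatorname{length}W\le N_F,\ \ \operatorname{cost}W\le N_J\bigr\}.
\end{equation}

Our principal result is that $P(N_F,N_J)$ is attained in every dimension and cannot be exceeded when $n\ge N_F+N_J$. It is consequently the optimal order for methods intended for systems of arbitrary size. For example, the optimal order with four function values and four Jacobians is $36$, whereas \eqref{eq:CT} allows $128$. Our second result gives the exact optimum under pairing. For the same budget it is $16$, whereas the paired bound of \cite{Castro} is $54$.

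Most of the steps have classical origins. The letter $\sA$ is the chord step of Traub and Shamanskii \cite{Traub,Sham}. Repeating $\sB$ gives the method of order $1+\sqrt2$ of King and Werner \cite{King,Werner}, and $\sC$ is the variant that places the Jacobian at the predicted root instead of the midpoint. The step $\sR_2$ is Jarratt's method \cite{Jarratt}, and order six for systems with budget $(2,2)$ appears in \cite{CHMT}. For one equation, Brent \cite{Brent} obtained order $2l$ from one value and $l$ derivatives; $\sR_l$ achieves this for systems by integrating along a curve. The main content of the theorem is that no method does better than the best composition of these steps.

To prove this, we move the root away from a hyperplane containing all the nodes each time a query is made. We then build polynomial perturbations that preserve the responses out of the affine functions defining these hyperplanes. The role of the position of the nodes in several variables was recognized by Wo\'zniakowski \cite{Woz}. The difficulty here lies in unpaired Jacobians, which a method can place so as to cancel several error terms at once. We show that such cancellation forces the nodes to imitate a Gaussian quadrature rule, and that this limits what the method learns in other respects. The final passage to one entire field follows Brent, Winograd, and Wolfe \cite{BWW}, as in \cite{Colbrook,Castro}. We do not use the Kung--Traub barrier.

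Sections~\ref{sec:model} and \ref{sec:results} give the model and the statements. The optimal methods are constructed in Section~\ref{sec:methods}. Sections~\ref{sec:weights} and \ref{sec:block} contain the main estimate, and Section~\ref{sec:entire} turns it into the barrier. Section~\ref{sec:scope} evaluates $P$ and discusses examples and limitations.

\section{Methods, budgets, and local order}\label{sec:model}
We use the model of \cite[Section 2]{Castro}, which we recall briefly. Vectors carry the Euclidean norm. A \emph{problem} is a $C^\infty$ field $F$ on an open subset of $\R^n$, with values in $\R^n$, together with a root $\alpha$ at which $DF$ is invertible. It is \emph{entire} if $F$ is defined on $\R^n$ and extends holomorphically to $\mathbb C^n$.

\begin{definition}[Method]
A method $\M$ receives a point $x\in\R^n$ and makes successive queries. A query asks for either $F(z)$ or $DF(z)$ at a \emph{node} $z\in\R^n$. The next query, or the decision to stop with an output $\M_F(x)$, is a fixed partial function of $x$ and the preceding responses. No regularity of these rules is assumed.
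\end{definition}

\begin{definition}[Budget, order, and pairing]
The method has \emph{budget} $(N_F,N_J)$ on a class of problems if, for each problem and all $x\ne\alpha$ near $\alpha$, the execution is defined and makes at most $N_F$ function queries and $N_J$ Jacobian queries. It has \emph{universal local order at least $p$} if, for each problem,
\[
|\M_F(x)-\alpha|=O(|x-\alpha|^p)\qquad(x\to\alpha).
\]
Constants and neighborhoods may depend on the problem. The method is \emph{paired} if, in these executions, every Jacobian node is also a function node. A list of queries is \emph{causally paired} if every Jacobian query is preceded by a function query at the same node.
\end{definition}

Two elementary facts will be used. First, fields that give the same responses along an execution produce the same execution and output. Second, we can make a method \emph{total} by returning zero whenever a rule is undefined or the budget is about to be exceeded. This does not affect executions that are defined and respect the budget. Throughout, $N=N_F+N_J\ge1$.

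\section{Main results}\label{sec:results}
We state the exact optimum, its principal closed forms, and its paired counterpart. Each barrier is accompanied by a method that attains it.

\subsection{The optimal order}
\begin{theorem}[Optimal order for every budget]\label{thm:main}
Let $N_F,N_J\ge0$ and let $P=P(N_F,N_J)$ be given by \eqref{eq:P}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every dimension there is a method with budget $(N_F,N_J)$ and universal local order at least $P$ on all problems.
\item Let $n\ge N$, and let $\M$ have budget $(N_F,N_J)$ on the entire problems. There exist an entire problem $(F,\alpha)$ and points $x_m\ne\alpha$, $x_m\to\alpha$, such that
\begin{equation}\label{eq:diverge}
\frac{|\M_F(x_m)-\alpha|}{|x_m-\alpha|^p}\longrightarrow+\infty\qquad\text{for every }p>P.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Closed forms]\label{cor:closed}
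Let $N_F\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P(N_F,N_J)\le2^{N_F/2}3^{N_J/2}$, with equality when $N_F=N_J$ is even.
\item Write $N_J=qN_F+r$ with $0\le r<N_F$. Then
\[
P(N_F,N_J)=
\begin{cases}
(2q)^{N_F-r}(2q+2)^r,&N_J\ge2N_F,\\
10^{\,2N_F-N_J}\,4^{\,2N_J-3N_F},&\tfrac32N_F\le N_J\le2N_F,\\
N_F+1,&N_J=1.
\end{cases}
\]
\end{enumerate}
\end{corollary}

\subsection{The optimal order under pairing}
For $N_F,N_J\ge1$, put $s=\min\{N_F,N_J\}$, write $N_F=qs+r$ with $0\le r<s$, and define
\[
\Pp(N_F,N_J)=(q+1)^{s-r}(q+2)^r.
\]

\begin{theorem}[Paired methods]\label{thm:paired}
For $N_F,N_J\ge1$, both parts of Theorem~\ref{thm:main} hold for paired methods with $\Pp$ in place of $P$.
\end{theorem}

\section{Construction of the optimal methods}\label{sec:methods}
We associate a step with each letter in \eqref{eq:letters}. Fix a problem and let $t$ be the distance from the initial point to $\alpha$. A point $x$ and a matrix $H$ have \emph{accuracy} $(b,c)$ if
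\[
x-\alpha=O(t^b),\qquad H-DF(\alpha)^{-1}=O(t^c)\qquad(t\to0).
\]
The initial point and $H=0$ have accuracy $(1,0)$. All the maps \eqref{eq:letters} preserve the conditions $b\ge1$ and $0\le c\le b$, which we assume.

\subsection{Steps with at most one Jacobian}
Define
\[
\begin{array}{lll}
\sA:&H^+=H,&x^+=x-H^+F(x);\\[0.2em]
\sB:&H^+=DF\bigl(x-\tfrac12HF(x)\bigr)^{-1},&x^+=x-H^+F(x);\\[0.2em]
\sC:&H^+=DF\bigl(x-HF(x)\bigr)^{-1},&x^+=x-H^+F(x).
\end{array}
\]

\begin{lemma}\label{lem:ABC}
These steps transform the accuracy according to \eqref{eq:letters}.
\end{lemma}
\begin{proof}
Let $e=x-\alpha$. From $F(x)=DF(\alpha)e+O(t^{2b})$ we get $HF(x)=e+O(t^{b+c})$, which proves the claim for $\sA$. In $\sC$, the Jacobian node is $\alpha+O(t^{b+c})$. Hence $H^+$ has error $O(t^{b+c})$ and $x^+-\alpha=O(t^{2b})$. In $\sB$, the node is $z=\alpha+e/2+O(t^{b+c})$, so $H^+$ has error $O(t^b)$. The midpoint rule gives
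\[
F(x)=DF(\alpha+e/2)e+O(t^{3b})=DF(z)e+O(t^{2b+c}).\qedhere
\]
\end{proof}

\subsection{Radau quadrature along a curve}
Let $l\ge1$, and let $0=\tau_1<\dots<\tau_l<1$ be the nodes of the Radau rule on $[0,1]$, which is exact through degree $2l-2$. For $k\le l$, let $w_{k1},\dots,w_{kk}$ be the weights of the interpolatory rule on $\tau_1,\dots,\tau_k$, and put $\varpi_k(s)=\prod_{i\le k}(s-\tau_i)$.

Start with the constant curve $\gamma_0=x$. For $k=1,\dots,l$, query $DF$ at $z_k=\gamma_{k-1}(\tau_k)$ and set $\gamma_k=\gamma_{k-1}+\varpi_kd_k$, where $d_k\in\R^n$ solves the linear system
\begin{equation}\label{eq:radau}
F(x)+\sum_{i\le k}w_{ki}\,DF(z_i)\,\gamma_k'(\tau_i)=0.
\end{equation}
The step $\sR_l$ returns $x^+=\gamma_l(1)$. The matrix $H^+$ is the inverse of the value at $s=1$ of the polynomial that interpolates $DF(z_i)$ at $\tau_i$. For $l=1$ this is Newton's step, and we write $(b,c)\sR_1=(2b,b)$.

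\begin{lemma}\label{lem:radau}
The step $\sR_l$ is defined for small $t$ and has output accuracy $(2lb,lb)$.
\end{lemma}
\begin{proof}
Put $h=t^b$. We prove by induction that $d_k=O(h^k)$ and $F(\gamma_k(1))=O(h^{k+1})$; the latter holds for $k=0$. If $d_j=O(h^j)$ for all $j\le k$, then $\gamma_k^{(r)}=O(h^r)$ on $[0,1]$ for every $r\ge1$, because $\deg\varpi_j=j$. By the chain rule,
\begin{equation}\label{eq:chain}
(F\circ\gamma_k)^{(r)}=O(h^r),\qquad(DF\circ\gamma_k)^{(r)}=O(h^r).
\end{equation}

Assume the claim for the indices below $k$. Both $\gamma_{k-1}$ and $\gamma_k$ take the value $z_i$ at $\tau_i$ for $i\le k$. The left side of \eqref{eq:radau} at $d_k=0$ is thus $F(x)$ plus a quadrature of $(F\circ\gamma_{k-1})'$ that is exact through degree $k-1$. It equals $F(\gamma_{k-1}(1))+O(h^{k+1})=O(h^k)$. The matrix multiplying $d_k$ is
\[
\sum_{i\le k}w_{ki}\varpi_k'(\tau_i)DF(z_i)=\varpi_k(1)DF(\alpha)+O(h),
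\]
and $\varpi_k(1)\ne0$. Therefore $d_k=O(h^k)$. Applying the same quadrature to $(F\circ\gamma_k)'$ and using \eqref{eq:radau} gives $F(\gamma_k(1))=O(h^{k+1})$.

For $k=l$ the rule is exact through degree $2l-2$. Hence $F(x^+)=O(h^{2l})$ and $x^+-\alpha=O(h^{2l})$. By \eqref{eq:chain}, the interpolated Jacobian differs from $DF(x^+)$ by $O(h^l)$.
\end{proof}

Composing the steps of a word that realizes \eqref{eq:P} proves Theorem~\ref{thm:main}(i). Words in $\sA$ and $\sR_1$ give paired methods. Initial letters $\sA$ fix $(1,0)$, and each group $\sR_1\sA^{k-1}$ multiplies the first exponent by $k+1$. The best such word therefore has order
\begin{equation}\label{eq:pairmax}
\max\Bigl\{\prod_{i=1}^s(k_i+1):\ k_i\ge0,\ \sum_ik_i\le N_F\Bigr\}=\Pp(N_F,N_J),
\end{equation}
the maximum being reached when the $k_i$ differ by at most one. This proves the attainability in Theorem~\ref{thm:paired}.

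\section{Invisible polynomials and their weights}\label{sec:weights}
We now formulate the barrier as a statement about lists of nodes, in which neither the field nor the method appears. We also introduce the two exponents that correspond to the accuracy of the preceding section.

\subsection{Separated families}
For a real polynomial $Q$ on $\R^n$, let $\|Q\|$ be the sum of the absolute values of its coefficients. We call $Q$ \emph{invisible} to a function query at $z$ if $Q(z)=0$, and to a Jacobian query at $z$ if $\nabla Q(z)=0$. Given $0<t<1$ and a list of $J\le N$ queries, define, for $0\le j\le J$,
\begin{equation}\label{eq:omega}
\omega_j(\xi)=\min\bigl\{t,\ \max_Q Q(\xi)\bigr\},
\end{equation}
where $Q$ runs over the polynomials invisible to the first $j$ queries with $\deg Q\le2^N$ and $\|Q\|\le1$. This quantity measures how far a root $\xi$ can still be moved.

\begin{definition}[Separated family]
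Consider a sequence of scales $t\to0$ and, for each $t$, a point $\xi$ with $|\xi|\le1$ and a list of $J$ queries. Suppose that the sequence of query types is independent of $t$ and respects the budget $(N_F,N_J)$. The family is \emph{separated} if there exist $\eta>0$, independent of $t$, and affine hyperplanes $\Sigma_j$ containing the first $j$ nodes, such that
\[
\dist(\xi,\Sigma_j)\ge\eta\,\omega_{j-1}(\xi)\qquad(1\le j\le J).
\]
\end{definition}

\begin{proposition}[Main estimate]\label{prop:main}
Every separated family satisfies $\limsup\omega_J(\xi)/t^P>0$, where $P=P(N_F,N_J)$. If its lists are causally paired and $N_F,N_J\ge1$, the same holds with $\Pp$ in place of $P$.
\end{proposition}

The proof occupies this section and the next.

\subsection{Two exponents}
Fix a separated family and a free ultrafilter on its sequence of scales. All objects may depend on $t$. Limits are taken along the ultrafilter, and identities and bounds are required on a set belonging to it. Thus every real quantity either is bounded and has a limit, or tends to infinity in absolute value. This convention only avoids repeated passage to subsequences.

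\begin{definition}[Weights and witnesses]
Let $w\ge0$ be an integer. A polynomial $Q$ \emph{has weight $w$} if $\deg Q\le w$ and $\|Q\|=O(t^{-w})$. A \emph{root witness} for the first $j$ queries is a polynomial $Q$ invisible to them with $Q(\xi)\not\to0$. A \emph{Jacobian witness} is a polynomial $G$ that vanishes at the Jacobian nodes among them, with $G(\xi)\not\to0$. We denote by $\mu_j\ge1$ the least positive weight of a root witness, and by $\nu_j\ge0$ the least weight of a Jacobian witness.
\end{definition}

A polynomial of weight $w$ also has every larger weight. Weights add under multiplication and are preserved by linear combinations with bounded coefficients. In particular, a witness can be normalized to take the value $1$ at $\xi$. We have $(\mu_0,\nu_0)=(1,0)$.

\begin{lemma}\label{lem:basic}
We have $\mu_j\le2^j$ and $t^{\mu_j}=O(\omega_j(\xi))$. For $j\ge1$, there is an affine function $u_j$ of weight $\mu_{j-1}$ that vanishes at the first $j$ nodes and equals $1$ at $\xi$. Moreover,
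\begin{equation}\label{eq:rec}
\nu_j\le\mu_{j-1},\qquad\mu_j\le\mu_{j-1}+\nu_j,
\end{equation}
and a function query does not change $\nu$.
\end{lemma}
\begin{proof}
If $\mu_j\le2^j$, a root witness divided by its norm competes in \eqref{eq:omega}. This gives $t^{\mu_j}=O(\omega_j(\xi))$. Assume these two assertions for $j-1$. By separation, the affine function that vanishes on $\Sigma_j$ and equals $1$ at $\xi$ has weight $\mu_{j-1}$. It is a Jacobian witness, and its product with any Jacobian witness is a root witness. This proves \eqref{eq:rec}, and hence $\mu_j\le2\mu_{j-1}$. The last assertion is part of the definition.
\end{proof}

\begin{lemma}[Comparison of witnesses]\label{lem:compare}
Let query $j$ be a Jacobian query at $z$. Let $G_1,G_2$ be Jacobian witnesses of weight $w<\nu_j$ for the preceding queries. If $G_1(\xi)$, $G_2(\xi)$, and $G_2(z)$ tend to $1$, then $G_1(z)\to1$.
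\end{lemma}
\begin{proof}
Otherwise $\bigl(G_2(z)G_1-G_1(z)G_2\bigr)/(1+|G_1(z)|)$ would be a Jacobian witness of weight $w$ for the first $j$ queries.
\end{proof}

\begin{definition}[States]\label{def:state}
After $j$ queries, the family \emph{has state $(b,c)$} if $\mu_j\le b$ and $\nu_j\le c$. The state is \emph{regular} if $2c\le b$. The family has \emph{capped state $[b,c]$}, where $c\ge1$, if the following hold: $\mu_j\le b$; query $j$ is a Jacobian query at a node $z$; and the first $j-1$ queries have a root witness $Q$ of weight $c$ with $Q(\xi)=1$ and $Q(z)\to1$.
\end{definition}

All these bounds are integers. States and capped states remain valid when $b$ or $c$ is increased. A capped state records that the last Jacobian was placed very close to the root, as in the step $\sC$.

\section{The effect of one block of queries}\label{sec:block}
A \emph{block} consists of a function query followed by $l\ge0$ Jacobian queries. We bound the state at the end of a block in terms of the state at its beginning, for all positions of the nodes. We then compare the resulting bounds with the words of \eqref{eq:P}.

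\subsection{Reduction to two coordinates}
Let $x$ be the function node of the block and $z_1,\dots,z_l$ its Jacobian nodes. The queries before the block are called \emph{old}. Suppose that they leave a state $(b,c)$ with $c\le b$. Within the block we renumber, so that $\mu_i,\nu_i$ are the exponents after the query at $z_i$, and the index $0$ refers to the query at $x$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:zero}
\mu_0\le b+c,\qquad\nu_0\le c.
\end{equation}
We use the following polynomials, all equal to $1$ at $\xi$:
\begin{itemize}[nosep]
\item $g$, of weight $c$, which vanishes at the old Jacobian nodes;
\item $y$, of weight $b$, which vanishes at all old nodes and at $x$;
\item $v_i$, of weight $\mu_{i-1}$, which vanishes at all nodes up to and including $z_i$.
\end{itemize}
The last two are supplied by Lemma~\ref{lem:basic}. Put $(\psi_i,\theta_i)=(g(z_i),y(z_i))$.

A \emph{planar} polynomial is a polynomial in $g$ and $y$ of bounded degree and with bounded coefficients. If it is a combination of monomials divisible by $gy$ or $y^2$, it is invisible to the old queries and to the query at $x$. If its two partial derivatives vanish at $(\psi_i,\theta_i)$, it is invisible to the query at $z_i$. Its value at $\xi$ is its value at $(1,1)$.

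We call $z_i$ \emph{near} if $\psi_i\to1$, and \emph{far} otherwise. A near node is \emph{central} if also $\theta_i\to1$. A planar polynomial has the same limit at a central node as at $\xi$. For a noncentral node define
\begin{equation}\label{eq:lines}
\ell_i=\frac{g-\psi_i}{1-\psi_i}\quad\text{if it is far},\qquad
\ell_i=\frac{\psi_iy-\theta_ig}{\psi_i-\theta_i}\quad\text{if it is near}.
\end{equation}
These polynomials are planar and have weights $c$ and $b$, respectively. They vanish at $z_i$ and equal $1$ at $\xi$. The second also vanishes at $(g,y)=(0,0)$. Multiplying a Jacobian witness by $\ell_i$ shows that
\begin{equation}\label{eq:noncentral}
\nu_i\le\nu_{i-1}+b\qquad\text{if $z_i$ is not central}.
\end{equation}

\begin{lemma}[Product witnesses]\label{lem:product}
Suppose that $f$ of the nodes $z_1,\dots,z_i$ are far and $r$ are central, where $i\ge1$. The following bounds hold, with planar witnesses.
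\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $f=i$, then $\nu_i\le(i+1)c$ and $\mu_i\le b+(2i+1)c$.
\item If $f<i$ and $r=0$, then $\nu_i\le(i-f)b+fc$ and $\mu_i\le b+2(i-f)b+2fc$.
\item If $r\ge1$, then $\mu_i\le2(i-f)b+2fc+\max\{0,2c-b\}$. The last term can be omitted if $f+r<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use $g\prod\ell_k$ and $yg\prod\ell_k^2$. For (b), use $\prod\ell_k$ and $y\prod\ell_k^2$.

For (c), let $V=y\prod\ell_k^2$, the product being over the noncentral nodes. At central nodes $V\to1$. The identity
\[
VS_0=1-\prod_{z_k\text{ central}}\bigl(1-V/V(z_k)\bigr)^2
\]
therefore defines a planar polynomial $S_0$. The product $VS_0$ has value $1$ and zero partial derivatives at the central nodes.

Each monomial of degree at least $2r$ in $g,y$ is the top-degree part of a planar polynomial that vanishes doubly at these nodes. Indeed, replace $2r$ of its factors by $g-\psi_k$ or $y-\theta_k$, using each central index twice. Subtracting such polynomials reduces $S_0$ to a planar $S$ of degree at most $2r-1$, and hence of weight $(2r-1)b$. The product $VS$ still has value $1$ and zero partial derivatives at the central nodes, so $(VS)(\xi)\to1$. It has weight $2(i-f)b+2fc$.

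If $f+r<i$, some $\ell_k$ vanishes at $(0,0)$, and $VS$ is a root witness. Otherwise, replace $S$ by $S-S(0,0)\prod_{\text{central}}(1-g/\psi_k)^2$. The new term has weight $2rc\le(2r-1)b+(2c-b)$.
\end{proof}

\subsection{Blocks that start from a regular state}
Say that $z_k$ is \emph{active} if it is near and $\theta_k$ is bounded. Define
\[
\pi_i(s)=\prod_{k\le i,\ z_k\text{ active}}\bigl(s-\lim\theta_k\bigr).
\]
Let $\Pol_d$ be the space of real polynomials in one variable of degree at most $d$. Orthogonality refers to $L^2(0,1)$.

\begin{lemma}[High accuracy forces orthogonality]\label{lem:orth}
Let $2c\le b$. Suppose that at least one of $z_1,\dots,z_i$ is near and at most one is far. If $d\ge0$ and $\mu_i>(i+d+1)b$, then $\pi_i\perp\Pol_d$.
\end{lemma}
\begin{proof}
Fix $h\in\Pol_d$. Let $\varphi=h\prod_{k\le i}\lambda_k$, where $\lambda_k(s)=s-\theta_k$ for an active node, $\lambda_k(s)=1-s/\theta_k$ if $\theta_k$ is unbounded, and $\lambda_k=1$ otherwise. Then $\varphi\to h\pi_i$. Put
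\[
\Theta(y)=\int_0^y\varphi(s)\,ds,\qquad\Pi(g)=\prod_{k\le i,\ z_k\text{ near}}(1-g/\psi_k).
\]
The polynomial $\Theta$ has weight $(i+d+1)b$, and $\Pi(1)\to0$. We construct a planar multiple $T$ of $y\Pi^2$, of weight $(i+1)b$, such that $\Theta-T$ is invisible to all queries up to $z_i$. Its value at $\xi$ tends to $\int_0^1h\pi_i$, which must then be zero.

Any such multiple leaves $\Theta-T$ invisible at the near nodes. It remains to require $\partial_yT(0,0)=\varphi(0)$ and, at a far node $(\psi,\theta)$, that $\partial_gT=0$ and $\partial_yT=\varphi(\theta)$. If there is no far node, take $T=\varphi(0)y\Pi^2$, of weight $b+2ic\le(i+1)b$.

Suppose there is a far node. Then $\deg\Pi=i-1$, the polynomial $e=\Pi^2/\Pi(\psi)^2$ has bounded coefficients, and $\varphi(\theta)$ is bounded. If $\psi\not\to0$, take $T=yk(g)$ with
\[
k(g)=\varphi(0)\Pi(g)^2\Bigl(1-\frac g\psi\Bigr)^2+\varphi(\theta)\,e(g)\,\frac g\psi\Bigl(1-\bigl(e'(\psi)+\psi^{-1}\bigr)(g-\psi)\Bigr).
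\]
We have $k(0)=\varphi(0)$, $k(\psi)=\varphi(\theta)$, $k'(\psi)=0$, and $\deg k\le2i$. The coefficients are bounded even when $\psi$ is not, because $e'(\psi)=O(1/|\psi|)$.

If $\psi\to0$, let $k$ be the product of $\Pi^2$ and a quadratic such that $k\equiv1$ modulo $g(g-\psi)^2$. The coefficients of this quadratic are bounded, because the limit of $\Pi^2$ is invertible modulo $g^3$. Put
\[
Y=e(g)\,y\,\bigl(y-\theta e'(\psi)(g-\psi)\bigr).
\]
At the far node, $\partial_gY=0$ and $\partial_yY=2\theta$. At $(0,0)$ we have $\partial_yY=\theta\epsilon$, where $\epsilon=e(0)e'(\psi)\psi\to0$. The requirements are met by
\[
T=\bigl(\varphi(0)-\zeta\theta\epsilon\bigr)yk(g)+\zeta Y,\qquad
\zeta=\frac{\varphi(\theta)-\varphi(0)}{(2-\epsilon)\theta},
\]
with $\zeta=0$ if $\theta=0$. Both $\zeta$ and $\zeta\theta$ are bounded, so $T$ is planar. Its weight is $\max\{b+2ic,\,2b+2(i-1)c\}\le(i+1)b$.
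\end{proof}

Division by $s-\theta$ gives the following fact, for $d\ge1$:
\begin{equation}\label{eq:O}
(s-\theta)\pi\perp\Pol_{d-1}\ \text{ and }\ \int_0^1\pi=0\quad\Longrightarrow\quad\pi\perp\Pol_d.
\end{equation}
The conclusion is impossible for a nonzero $\pi\in\Pol_d$.

\begin{proposition}[Regular blocks]\label{prop:regular}
A block that starts from a regular state $(b,c)$ ends as follows:
\[
\begin{array}{lll}
l=0:&(b+c,\,c);\\
l=1:&(2b+c,\,b)&\text{or}\quad[2b,\,b+c];\\
l=2:&(4b,\,2b)&\text{or}\quad[3b,\,2b+c];\\
l\ge3:&(2lb,\,lb)&\text{or}\quad\mu_l\le(2l-2)b.
\end{array}
\]
\end{proposition}
\begin{proof}
The case $l=0$ is \eqref{eq:zero}. Let $l=1$. If $z_1$ is not central, Lemma~\ref{lem:product} gives $\nu_1\le b$, and \eqref{eq:rec} gives $\mu_1\le2b+c$. If it is central, that lemma gives $\mu_1\le2b$, and $gy$ is the witness required for the capped state. Assume from now on that $l\ge2$.

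\medskip\noindent\textit{The bound $\mu_l\le2lb$.}
Lemma~\ref{lem:product} gives this bound unless all nodes are near and noncentral. In that case $\nu_l\le lb$. If $\mu_l>2lb$, Lemma~\ref{lem:orth} gives $\pi_l\perp\Pol_{l-1}$, so all nodes are active. By \eqref{eq:O}, $\int_0^1\pi_{l-1}\ne0$. Lemma~\ref{lem:orth} now gives $\mu_{l-1}\le lb$, and \eqref{eq:rec} gives $\mu_l\le2lb$, a contradiction.

If $\nu_l\le lb$, we have the first alternative. Suppose therefore that
\begin{equation}\label{eq:large}
\mu_{l-1}\ge\nu_l>lb.
\end{equation}
By Lemma~\ref{lem:product}(a),(b), some node is central.

\medskip\noindent\textit{The second alternative for $l=2$.}
Since $\mu_1>2b$, the node $z_1$ is not central, and so $z_2$ is. If $z_1$ is far, Lemma~\ref{lem:product}(c) gives $\mu_2\le3b$. If $z_1$ is near, Lemma~\ref{lem:orth} forces $\pi_1=s-\frac12$. Then $\int_0^1\pi_2=\frac1{12}$, and again $\mu_2\le3b$. Let $G$ be the planar Jacobian witness of weight $b$ given by Lemma~\ref{lem:product} for $i=1$. Lemma~\ref{lem:compare}, applied to $v_1$ and $G$, shows that $v_1(z_2)\to1$. Thus $v_1G$, of weight $2b+c$, is the witness required for the capped state.

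\medskip\noindent\textit{The second alternative for $l\ge3$.}
Suppose that $\mu_l>(2l-2)b$. By Lemma~\ref{lem:product}(c), at most one node is far. Lemma~\ref{lem:orth} and \eqref{eq:large} give
\[
\pi_l\perp\Pol_{l-3},\qquad\int_0^1\pi_{l-1}=0.
\]

Assume first that $z_l$ is not active. Then $\pi_{l-1}=\pi_l$ vanishes at $1$. Its quotient by $s-1$ is orthogonal to $\Pol_{l-3}$ for the weight $1-s$, and so has degree $l-2$. Hence $z_1,\dots,z_{l-1}$ are active. By \eqref{eq:O}, $\int_0^1\pi_{l-2}\ne0$, and therefore $\mu_{l-2}\le(l-1)b$. Now \eqref{eq:noncentral} and \eqref{eq:rec} give $\nu_l\le\mu_{l-2}+b\le lb$, contrary to \eqref{eq:large}.

Thus $z_l$ is active, and \eqref{eq:O} shows that $\pi_{l-1}$ is the monic Legendre polynomial of degree $l-1$ on $[0,1]$. All nodes are active, and the central one is $z_l$. As before, $\mu_{l-2}\le(l-1)b$, so $v=v_{l-1}$ has weight $(l-1)b$. Put
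\[
L(y)=\prod_{k<l}\frac{y-\theta_k}{\theta_l-\theta_k},\qquad\Pi(g)=\prod_{k\le l}(1-g/\psi_k),
\]
\[
G=L(y)-L(0)\,\Pi(g)(1-g/\psi_l),\qquad
T=L(y)^2-L(0)^2-2L(0)L'(0)\,y\,\Pi(g)^2.
\]
Since $l\ge3$ and $2c\le b$, the weights of $G$ and $T$ are $(l-1)b$ and $(2l-2)b$. The polynomial $G$ vanishes at all Jacobian nodes before $z_l$, and it agrees with $L(y)$ to first order at $z_l$. Also $G(z_l)=1$ and $G(\xi)\to1$. By Lemma~\ref{lem:compare}, $\lambda=v(z_l)\to1$. The polynomial $T$ is invisible to all queries before $z_l$, and has the same gradient as $L(y)^2$ at $z_l$. The symmetry of the Legendre polynomial gives $T(\xi)\to0$. Consider
\[
Q=v^2-2\lambda vG+\lambda^2T.
\]
Each term is invisible to the queries before $z_l$. At $z_l$, the gradient of $Q$ is that of $(v-\lambda L(y))^2$, which is zero. Finally, $Q(\xi)\to-1$. Thus $Q$ is a root witness of weight $(2l-2)b$, a contradiction.
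\end{proof}

\begin{corollary}[Old Jacobians count as one]\label{cor:one}
Suppose only that $\mu\le b$ before the block. Then it ends in the state $\bigl((2l+2)b,(l+1)b\bigr)$, or else $l\ge2$ and $\mu_l\le2lb$.
\end{corollary}
\begin{proof}
For $l=0$, use $y^2$ and $y$. For $l\ge1$, repeat the preceding arguments with $g=1$ and $c=0$, treating all the old Jacobian nodes together as an additional first node of the block, with $(\psi_1,\theta_1)=(1,0)$. The actual nodes become $z_2,\dots,z_{l+1}$, and $\mu_1,\nu_1$ are the exponents just after the function query.

This is legitimate because $g$, $y$, and the $v_i$ with $i\ge2$ each take a single value on all the old nodes. The explicit witnesses above are polynomials in these functions, so a condition verified at the first node holds at all old Jacobian nodes. The inequalities \eqref{eq:rec} hold for the indices $i\ge2$. For blocks with at least two Jacobians, the index $1$ was needed only in the capped alternative, which cannot occur here since $\nu_2\le\mu_1\le2b$. The conclusions of Proposition~\ref{prop:regular} for $l+1$ Jacobians give the claim.
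\end{proof}

\subsection{Blocks that start from a capped state}
For short blocks after a capped state, Corollary~\ref{cor:one} is too weak. The additional witness in Definition~\ref{def:state} allows us to improve it.

\begin{proposition}[Capped blocks]\label{prop:capped}
Let $b/2\le c\le5b/6$. A block that starts from a capped state $[b,c]$ ends in one of the following states:
\[
\begin{array}{llll}
l=0:&(b+c,\,c);\\
l=1:&(2b+c,\,b),&(4c,\,2c),&[b+2c,\,b+c];\\
l=2:&(5b,\,2b),&(2b+4c,\,b+2c),&[4b,\,\max\{3b,4c\}];\\
l=3:&(8b,\,4b),&[6b,\,5b].
\end{array}
\]
\end{proposition}
\begin{proof}
Let $Q$ and $z$ be as in Definition~\ref{def:state}. By Lemma~\ref{lem:basic}, we may take $g$ to be an affine function of weight $c$ that vanishes at \emph{all} old nodes. In particular, \eqref{eq:zero} holds. The polynomial
\[
U=1-\bigl(1-Q/Q(z)\bigr)^2
\]
has weight $2c$ and is invisible to all old queries. It satisfies $U(\xi)\to1$, and $U\le1$ on $\R^n$. We first establish two claims.

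\medskip\noindent\textit{Claim 1. Let $i\in\{1,2\}$, and suppose that none of $z_1,\dots,z_i$ is central. Then}
\begin{equation}\label{eq:claim1}
\mu_i\le(2i+1)b,\ \ \nu_i\le ib,\qquad\text{\textit{or}}\qquad
\mu_i\le\max\{(2i+2)c,\,2ib\},\ \ \nu_i\le(i+1)c.
\end{equation}
\textit{If $z_{i+1}$ is central and $\nu_{i+1}>(i+1)c$, a normalized root witness of the stated weight tends to $1$ at $z_{i+1}$.}

Suppose that $\theta_k/\psi_k\not\to1$ for some $k\le i$; this includes the case $\psi_k=0$. For that node we may use the second formula in \eqref{eq:lines}, or $\ell_k=y$ if $\psi_k=\theta_k=0$. The planar witnesses $\prod\ell_k$ and $y\prod\ell_k^2$ give the first alternative.

Otherwise $\theta_k/\psi_k\to1$ for all $k\le i$. All these nodes are far, so $\nu_i\le(i+1)c$. Put $\sigma=g(x)$, and assume first that $\sigma$ is bounded. Regard each $\ell_k$ as a function of $g$, and let
\[
\Theta(g)=\int_0^gs\prod_{k\le i}\ell_k(s)^2\,ds,\qquad
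K=\Bigl(y-\frac{\theta_1}{\psi_1}g\Bigr)^2\prod_{1<k\le i}\frac{(g-\psi_k)^2+(y-\theta_k)^2}{(1-\psi_k)^2}.
\]
Both are planar, and both are invisible to all queries up to $z_i$ except possibly the one at $x$. The value $\Theta(1)$ has a positive limit, whereas $K(\xi)\to0$. Since $\theta_k/\psi_k\to1$, there are constants $C_1,C_2$ such that
\[
|\Theta(\sigma)|\le C_1\sigma^2\prod_{1<k\le i}\frac{(|\sigma|+|\psi_k|)^2}{(1-\psi_k)^2}\le C_2K(x).
\]
Subtracting a bounded multiple of $K$ therefore makes $\Theta$ vanish at $x$. The result is a planar root witness of weight $\max\{(2i+2)c,2ib\}$.

If $\sigma$ is unbounded, consider
\[
\frac{\sigma^2U-U(x)g^2}{\sigma^2+|U(x)|}.
\]
It has weight $2c$ and is invisible to the old queries and to the query at $x$. Its value at $\xi$ tends to $1$, because $U(x)\le1$. Hence $\mu_0\le2c$, and $v_1$ has weight $2c$. Then $v_1g\ell_1\prod_{1<k\le i}\ell_k^2$ is a root witness of weight $(2i+2)c$.

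The last assertion of the claim is automatic for planar witnesses. For the remaining witness, apply Lemma~\ref{lem:compare} to $v_1\prod_{1<k\le i}\ell_k$ and $g\prod_{k\le i}\ell_k$. It gives $v_1(z_{i+1})\to1$, as required.

\medskip\noindent\textit{Claim 2. If $z_1$ is central, then $\mu_1\le b+2c$. If $z_1$ or $z_2$ is central, then either $\mu_2\le4b$, or $\mu_1\le b+2c$ and $\mu_2\le b+4c$, the last bound having a planar witness.}

The first assertion is Lemma~\ref{lem:product}(c). For the second, let $(\psi,\theta)$ be the coordinates of the other node. If $\theta\not\to\frac12$, use $\int_0^ys\lambda_1(s)\lambda_2(s)\,ds$, where $\lambda_k=(s-\theta_k)/(1+|\theta_k|)$. It is a root witness of weight $4b$, since
\[
\int_0^1s(s-1)(s-\theta)\,ds=\frac{2\theta-1}{12}.
\]
Let $\theta\to\frac12$. If the node is near, Lemma~\ref{lem:product}(c) gives $\mu_2\le4b$. If it is far, that lemma gives $\mu_2\le b+4c$. It remains to bound $\mu_1$ when this far node is $z_1$. The planar polynomial
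\[
\frac{\psi^2y^2+2\theta\,yg(g-2\psi)}{(1-\psi)^2}
\]
has weight $b+2c$ and zero partial derivatives at $(\psi,\theta)$, and its value at $\xi$ tends to $1$. This proves the claim.

\medskip\noindent\textit{The case $l=1$.}
If $z_1$ is not central, Claim 1 and \eqref{eq:rec} give $(2b+c,b)$ or $(4c,2c)$. If it is central, Claim 2 and the witness $gy$ give $[b+2c,b+c]$.

\medskip\noindent\textit{The case $l=2$.}
If neither node is central, Claim 1 gives one of the first two states. Suppose that one is central. If $\nu_2\le b+2c$, Claim 2 gives the second state. Otherwise $\mu_1\ge\nu_2>b+2c$. By Claim 2, only $z_2$ is central and $\mu_2\le4b$. Claim 1 with $i=1$ supplies the witness for the capped state.

\medskip\noindent\textit{The case $l=3$.}
By Corollary~\ref{cor:one}, we may assume that $\mu_3\le6b$ and $\nu_3>4b$. Then $\mu_2>4b$. If $z_1$ or $z_2$ is central, Claim 2 gives $\nu_2\le\mu_1\le3b$ and a planar root witness of weight $b+4c\le5b$. Otherwise, Claim 1 gives $\nu_2\le3b$ and a root witness of weight $5b$, since $6c\le5b$. In both cases \eqref{eq:noncentral} shows that $z_3$ is central. The normalized witness therefore tends to $1$ at $z_3$, and we obtain $[6b,5b]$.
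\end{proof}

\subsection{Comparison with the optimal words}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:basic}, it suffices to show that the final value of $\mu$ is at most $P$. Introduce the auxiliary letter $(b,c)\sE=(3b,2b+c)$, of cost $2$. Call a word in the letters \eqref{eq:letters} \emph{regular} if it does not end in $\sC$. Such a word sends $(1,0)$ to a pair with $2c\le b$.

The list consists of some initial Jacobian queries followed by blocks. We claim that after $k$ blocks, if $j$ Jacobians have been queried in all, one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The family has state $(1,0)W$, where $W$ is regular, of length $k$ and cost at most $j$.
\item It has capped state $(1,0)W\sC$ or $(1,0)W\sE$, where $W$ is regular, and the whole word has length $k$ and cost at most $j$.
\item The exponent $\mu$ is at most the first entry of $(1,0)W$, where $W$ is regular, of length $k$ and cost at most $j-1$.
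\end{enumerate}
Each alternative implies $\mu\le P(k,j)$; in (II), replace $\sE$ by $\sR_2$.

For $k=0$ the constant $1$ is a root witness. Thus (I) holds if $j=0$ and (III) holds otherwise. Consider a further block with $l$ Jacobians.

From (I), Proposition~\ref{prop:regular} leads to (I) or (II), or to (III) with the word $W\sR_{l-1}$. From (III), Corollary~\ref{cor:one} leads to (I) with $W\sB$ if $l=0$. If $l\ge1$, it leads to (I) with $W\sR_{l+1}$, or to (III) with $W\sR_l$ and $l\ge2$.

From (II), write $(1,0)W=\beta(1,\gamma)$, where $0\le\gamma\le\frac12$. In units of $\beta$, the capped state is $[2,1+\gamma]$ or $[3,2+\gamma]$. Both satisfy the hypothesis of Proposition~\ref{prop:capped}. Table~\ref{tab:cases} lists all the outcomes of that proposition and, for $l\ge4$, of Corollary~\ref{cor:one}. Next to each outcome is a two-letter word $V$ such that $(1,\gamma)V$ bounds it entry by entry.

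The available cost is $l+1$ after $\sC$ and $l+2$ after $\sE$. Each $V$ has exactly this cost, except in the last row, where its cost is one less. Hence $WV$ gives (I) for an ordinary state, (II) for a capped state, and (III) in the last row. This completes the induction.

If the lists are causally paired, there are no initial Jacobians. Moreover, $y$ vanishes at all nodes up to the end of its block. The witnesses $y^2$ and $y$ show that a block with $l\ge1$ turns the state $(b,c)$ into $(b,c)\sR_1$. A block with $l=0$ turns it into $(b,c)\sA$. By \eqref{eq:pairmax}, the final value of $\mu$ is at most $\Pp$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Outcomes of a block after a capped state, in units of $\beta$.}\label{tab:cases}
\medskip
$\begin{array}{c@{\qquad}ll@{\qquad}ll}
\toprule
l&\text{from }[2,1+\gamma]&V&\text{from }[3,2+\gamma]&V\\
\midrule
0&(3+\gamma,\,1+\gamma)&\sC\sA&(5+\gamma,\,2+\gamma)&\sB\sB\\[0.3em]
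1&(5+\gamma,\,2)&\sR_2\sA&(8+\gamma,\,3)&\sR_2\sB\\
&(4+4\gamma,\,2+2\gamma)&\sA\sR_2&(8+4\gamma,\,4+2\gamma)&\sB\sR_2\\
&[4+2\gamma,\,3+\gamma]&\sB\sC&[7+2\gamma,\,5+\gamma]&\sR_2\sC\\[0.3em]
2&(10,\,4)&\sR_2\sB&(15,\,6)&\sR_2\sR_2\\
&(8+4\gamma,\,4+2\gamma)&\sB\sR_2&(14+4\gamma,\,7+2\gamma)&\sR_2\sR_2\\
&[8,\,6]&\sR_2\sC&[12,\,\max\{9,8+4\gamma\}]&\sR_2\sE\\[0.3em]
3&(16,\,8)&\sR_2\sR_2&(24,\,12)&\sR_2\sR_3\\
&[12,\,10]&\sR_2\sE&[18,\,15]&\sR_3\sE\\[0.3em]
\ge4&(4l+4,\,2l+2)&\sR_2\sR_{l-1}&(6l+6,\,3l+3)&\sR_2\sR_l\\
&\mu\le4l&\sR_2\sR_{l-2}&\mu\le6l&\sR_2\sR_{l-1}\\
\bottomrule
\end{array}$
\end{table}

\section{The finite stage and the entire field}\label{sec:entire}
We show that any method can be made to produce a separated family, and then combine the resulting executions into a single field. The hypothesis $n\ge N$ is used only here. Let $\M$ be total with budget $(N_F,N_J)$. For a polynomial field $H$, put
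\[
|H|_\rho=\sup\{|H(z)|+\|DH(z)\|:\ z\in\mathbb C^n,\ |z|\le\rho\}.
\]

\subsection{Preserving earlier responses}
A multiple of an invisible polynomial need not be invisible to an unpaired Jacobian query. We therefore use a multiplier with zero gradient at every node.

\begin{lemma}[Polynomial cutoff]\label{lem:cutoff}
Let $S\subset\R^n$ be finite and $\alpha\notin S$. There is $r_0>0$ with the following property. Given at most $N$ nodes and a point $\xi$ with $|\xi-\alpha|\le r_0$, there is a polynomial $\chi$ such that $\chi(\xi)=1$, $\chi=0$ on $S$, $\chi\in\{0,1\}$ at the nodes, and $\nabla\chi=0$ at all these points. Its degree and norm are bounded independently of the nodes and of $\xi$.
\end{lemma}
\begin{proof}
Let $\varrho(z)=|z-\alpha|^2$ and $r_0^2=\min\{1,\dist(\alpha,S)^2\}/(N+2)$. For some $1\le k\le N+1$, no node has $kr_0^2<\varrho<(k+1)r_0^2$. Among the nodes, $\xi$, and the points of $S$, call those with $\varrho\le kr_0^2$ inner and the others outer. Then $\xi$ is inner and the points of $S$ are outer. Put
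\[
V=\prod_{z\text{ outer}}\bigl(1-\varrho/\varrho(z)\bigr)^2,\qquad
\chi=1-\prod_{z\text{ inner}}\bigl(1-V/V(z)\bigr)^2.
\]
The polynomial $\chi$ vanishes doubly at the outer points, and $1-\chi$ vanishes doubly at the inner points. For outer $z$ we have $\varrho(z)\ge r_0^2$, and $1-\varrho/\varrho(z)\ge1/(N+2)$ at every inner point. These inequalities give the bounds.
\end{proof}

If $Q$ is invisible to queries at the given nodes, then so is $\chi Q$.

\begin{proposition}[Finite stage]\label{prop:stage}
Let $n\ge N$. Let $F_0$ be a real polynomial field with $|F_0-\mathrm{id}|_1\le\frac12$ and a root $\alpha$, $|\alpha|\le\frac12$. Let $S\not\ni\alpha$ be finite, $\rho\ge1$, and $0<\varepsilon\le\frac12$. There is $\eta_0>0$ such that, for arbitrarily small $t>0$, some real polynomial field $F$ has a root $\xi$ with
\[
|F-F_0|_\rho<\varepsilon,\qquad|\xi-\alpha|\le t/4,\qquad|\M_F(\alpha+te_1)-\xi|\ge\eta_0t^P,
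\]
where $e_1$ is the first coordinate vector. Moreover, $F$ and $F_0$ have the same values and Jacobians on $S$, and $\xi$ is not a node of this execution.
\end{proposition}
\begin{proof}
The functions \eqref{eq:omega} satisfy $\omega_j\le\omega_{j-1}$. On the unit ball they have a Lipschitz constant $\Lambda\ge1$ that depends only on $n$ and $N$. Fix $0<\kappa\le1/(8\Lambda)$, to be decreased below. Let $t<\min\{r_0,1\}$, and run the method from $\alpha+te_1$. We construct fields $F_j$ with roots $\xi_j$, beginning with $\xi_0=\alpha$.

Suppose that $j-1$ queries have been answered consistently with $F_{j-1}$. If the method makes another query, let $\Sigma_j$ be a hyperplane through the first $j$ nodes. It exists because $j\le N\le n$. If the method stops, put $J=j-1$ and let $\Sigma_j$ be a hyperplane through the output. In either case obtain $\xi_j$ by moving $\xi_{j-1}$ perpendicularly away from $\Sigma_j$ through the distance
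\[
\delta_j=\kappa^j\omega_{j-1}(\xi_{j-1}).
\]
This distance is positive. Indeed, $\omega_0=t$, and for $j>1$ the square of an affine function defining $\Sigma_{j-1}$ is invisible and nonzero at $\xi_{j-1}$. The Lipschitz bound gives
\[
\tfrac12\,\omega_{j-1}(\xi_{j-1})\le\omega_{j-1}(\xi_j)\le2\,\omega_{j-1}(\xi_{j-1}).
\]
Hence $\delta_{j+1}\le\delta_j/4$, and all the $\xi_j$ lie within $t/4$ of $\alpha$.

Let $Q$ attain the maximum in the definition of $\omega_{j-1}(\xi_j)$. Let $\chi$ be the cutoff for the first $j-1$ nodes and the point $\xi_j$. Put
\[
F_j=F_{j-1}-\frac{\chi Q}{Q(\xi_j)}\,F_{j-1}(\xi_j).
\]
This field vanishes at $\xi_j$, and it preserves the earlier responses and the data on $S$. If there is a $j$th query, we answer it with $F_j$. As long as $|F_{j-1}-F_0|_\rho<\varepsilon$, we have $|F_{j-1}(\xi_j)|\le2\delta_j\le4\kappa^jQ(\xi_j)$. Thus $|F_j-F_{j-1}|_\rho\le C\kappa^j$, with $C$ independent of $\kappa$, $t$, and the nodes. Choosing $2C\kappa<\varepsilon$ keeps all the fields within the required distance of $F_0$.

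Let $F=F_{J+1}$ and $\xi=\xi_{J+1}$. The constructed execution is the execution of $\M$ on $F$. We have $|\xi-\xi_j|\le\delta_j/3$, and hence $\omega_{j-1}(\xi)\le2\omega_{j-1}(\xi_{j-1})$. Therefore
\[
\dist(\xi,\Sigma_j)\ge\tfrac23\delta_j\ge\tfrac13\kappa^{N+1}\omega_{j-1}(\xi)\qquad(1\le j\le J+1).
\]
In particular, $\xi$ is not a node. Choose a sequence $t\to0$ along which the sequence of query types is constant. The inequalities for $j\le J$ say that the family is separated. The one for $j=J+1$ bounds the output error from below by a fixed multiple of $\omega_J(\xi)$. Proposition~\ref{prop:main} completes the proof.
\end{proof}

\subsection{Proof of the barriers}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Make the method total. We construct polynomial fields $F_m$ with roots $\alpha_m$, finite sets $S_m$, and closed balls $K_m$ centered at $\alpha_m$ and disjoint from $S_m$. Start with $F_0=\mathrm{id}$, $\alpha_0=0$, $S_0=\varnothing$, and the ball $K_0$ of radius $\frac12$.

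At stage $m$, apply Proposition~\ref{prop:stage} to $F_{m-1}$, $\alpha_{m-1}$, and $S_{m-1}$, with $\rho=m$ and $\varepsilon=2^{-m-1}$. Call the resulting field, root, and initial point $F_m$, $\alpha_m$, and $x_m$. Add the nodes of the execution to $S_{m-1}$ to form $S_m$. If $t$ is small enough, $\alpha_m$ lies in the interior of $K_{m-1}$, and $z=\alpha_m$ satisfies
\begin{equation}\label{eq:open}
z\notin S_m,\qquad0<|x_m-z|<\frac1m,\qquad|\M_{F_m}(x_m)-z|>m\,|x_m-z|^{P+1/m}.
\end{equation}
These conditions are open. Choose $K_m\subset K_{m-1}$ so that they hold throughout $K_m$. Since $\sum_m2^{-m-1}=\frac12$, the hypotheses for the next stage are satisfied.

The fields $F_m$ and their Jacobians converge on compact subsets of $\mathbb C^n$. The limit $F$ is entire and real on $\R^n$. The balls $K_m$ shrink to a point $\alpha$, with $F(\alpha)=0$ and $\|DF(\alpha)-I\|\le\frac12$. The fields $F$ and $F_m$ have the same values and Jacobians on $S_m$, so $\M_F(x_m)=\M_{F_m}(x_m)$. Taking $z=\alpha$ in \eqref{eq:open} proves \eqref{eq:diverge}. For large $m$, the original execution from $x_m$ is defined and respects the budget, and so it agrees with the total one.
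\end{proof}

\begin{proof}[Proof of the barrier in Theorem~\ref{thm:paired}]
By \cite[Corollary 10.4 and Lemma 9.1]{Castro}, a paired method has the same outputs near each root as a total method with the same budget, all of whose executions are causally paired. That method requests each function value before the first Jacobian at its node, and stores it until the original rules ask for it. Apply the preceding two proofs to this method, using the second assertion of Proposition~\ref{prop:main}.
\end{proof}

\section{Values, examples, and limitations}\label{sec:scope}
We derive the closed forms, list the optimal orders for small budgets, and indicate what the hypotheses exclude.

\subsection{Evaluation of the maximum}
\begin{proof}[Proof of Corollary~\ref{cor:closed}]
On pairs with $0\le c\le b$, consider
\[
\Phi(b,c)=\max\Bigl\{b,\ \frac{b+c}{\sqrt2},\ \frac{b+2c}2\Bigr\}.
\]
The letter $\sA$ multiplies $\Phi$ by at most $\sqrt2$, since $(b+3c)/2\le b+c$. After $\sB$ or $\sC$, its value is at most
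\[
\max\bigl\{2b+c,\ (3b+c)/\sqrt2\bigr\}\le(1+\sqrt2)\,\Phi<\sqrt6\,\Phi.
\]
After $\sR_l$, its value is $3lb/\sqrt2\le\sqrt2\,3^{l/2}\Phi$. Thus a letter of cost $l$ multiplies $\Phi$ by at most $2^{1/2}3^{l/2}$. As $\Phi(1,0)=1$, the bound in (i) follows. The word $(\sR_2\sA)^k$ has budget $(2k,2k)$ and order $6^k$.

For (ii), use $\Psi(b,c)=\max\{b,\frac23(b+c)\}$. A letter of cost $l$ multiplies $\Psi$ by at most $h(l)$, where $h(0)=\frac32$, $h(1)=\frac52$, and $h(l)=2l$ for $l\ge2$. This sequence is increasing and log-concave, so $P\le h(q)^{N_F-r}h(q+1)^r$. For $q\ge2$, equality is attained with the letters $\sR_q$ and $\sR_{q+1}$. For $\frac32N_F\le N_J\le2N_F$, it is attained by $(\sR_2\sB)^{2N_F-N_J}\sR_2^{\,2N_J-3N_F}$. Finally, if $N_J=1$, the only letter of positive cost sends $(1,0)$ to $(2,1)$, and each later $\sA$ adds one to the order.
\end{proof}

\begin{table}[htbp]
\centering
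\caption{The optimal order $P(N_F,N_J)$.}\label{tab:values}
\medskip
\begin{tabular}{@{}c@{\qquad}rrrrrr@{}}
\toprule
$N_F\backslash N_J$&1&2&3&4&5&6\\
\midrule
1&2&4&6&8&10&12\\
2&3&6&10&16&24&36\\
3&4&8&14&24&40&64\\
4&5&10&20&36&60&100\\
5&6&14&28&48&84&144\\
\bottomrule
\end{tabular}
\end{table}

\begin{example}[Two optimal methods of order fourteen]
For the budget $(3,3)$, the word $\sR_2\sB\sA$ passes through the accuracies $(4,2)$, $(10,4)$, and $(14,4)$. For the budget $(5,2)$, the word $\sB\sA\sC\sA\sA$ passes through $(2,1)$, $(3,1)$, $(6,4)$, $(10,4)$, and $(14,4)$. In the second method, replacing $\sC$ by $\sB$ gives the better intermediate order $7$ but the final order $13$. An optimal method must sometimes give up accuracy in the root to obtain a better Jacobian.
\end{example}

\subsection{Scope of the results}
\begin{remark}[Orders above the table]
Table~\ref{tab:values} provides a test for any proposed scheme. For instance, fourth-order methods with budget $(2,1)$ have been put forward as optimal in the sense of \eqref{eq:CT}; see \cite{CRTV}. Since $P(2,1)=3$, such an order cannot be a universal local order on analytic systems of dimension $n\ge3$. The theorem does not exclude it on special systems or along particular trajectories.
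\end{remark}

\begin{remark}[Small dimensions]
Some hypothesis on the dimension is necessary: for $n=1$, the budget $(2,1)$ allows order four \cite{KT}. When $n<N_F+N_J$, Theorem~\ref{thm:main}(i) and \eqref{eq:CT} place the optimal order between $P(N_F,N_J)$ and $2^{N_F+N_J-1}$. We do not determine it in that range, nor the least dimension from which it equals $P$.
\end{remark}

\begin{remark}[Smoothness and cost]
The methods of Section~\ref{sec:methods} need only $\max\{3,2N_J\}$ continuous derivatives, while the barrier holds for entire fields. The optimal order is therefore the same for all intermediate smoothness classes. Only evaluations are counted. We make no claim about the number of linear solves or about rounding errors.
\end{remark}

\section{Conclusions}
For every budget and every dimension $n\ge N_F+N_J$, the optimal universal local order is the integer $P(N_F,N_J)$ of \eqref{eq:P}. Under pairing it is $\Pp(N_F,N_J)$. These values settle the attainability question behind the Cordero--Torregrosa conjecture for methods that apply to systems of arbitrary size. They also show that arbitrary rules and freely placed nodes give no higher order than compositions of the steps $\sA$, $\sB$, $\sC$, and $\sR_l$.

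The exact order in dimensions that are small compared with the budget, and the corresponding problem with higher derivatives, lie outside the present results.

\begin{thebibliography}{99}
\bibitem{ACT}
V. Arroyo, A. Cordero and J. R. Torregrosa,
\emph{Approximation of artificial satellites' preliminary orbits: The efficiency challenge},
Mathematical and Computer Modelling \textbf{54} (2011), 1802--1807.

\bibitem{Brent}
R. P. Brent,
\emph{Some high-order zero-finding methods using almost orthogonal polynomials},
Journal of the Australian Mathematical Society, Series B \textbf{19} (1975), 1--29.

\bibitem{BWW}
R. Brent, S. Winograd and P. Wolfe,
\emph{Optimal iterative processes for root-finding},
Numerische Mathematik \textbf{20} (1973), 327--341.

\bibitem{Castro}
R. A. Castro Mar\'in,
\emph{Proof of the Cordero--Torregrosa conjecture for methods with arbitrary rules and its refinement under paired function and Jacobian evaluations},
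arXiv:2611.08801 (2026).

\bibitem{Colbrook}
M. J. Colbrook,
\emph{Adversarial Wronskians: A proof of the Kung--Traub conjecture},
arXiv:2610.40660 (2026).

\bibitem{CHMT}
A. Cordero, J. L. Hueso, E. Mart\'inez and J. R. Torregrosa,
\emph{A modified Newton--Jarratt's composition},
Numerical Algorithms \textbf{55} (2010), 87--99.

\bibitem{CRTV}
A. Cordero, R. V. Rojas-Hiciano, J. R. Torregrosa and M. P. Vassileva,
\emph{A highly efficient class of optimal fourth-order methods for solving nonlinear systems},
Numerical Algorithms \textbf{95} (2024), 1879--1904.

\bibitem{Jarratt}
P. Jarratt,
\emph{Some fourth order multipoint iterative methods for solving equations},
Mathematics of Computation \textbf{20} (1966), 434--437.

\bibitem{King}
R. F. King,
\emph{Tangent methods for nonlinear equations},
Numerische Mathematik \textbf{18} (1971/72), 298--304.

\bibitem{KT}
H. T. Kung and J. F. Traub,
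\emph{Optimal order of one-point and multipoint iteration},
Journal of the ACM \textbf{21} (1974), 643--651.

\bibitem{Sham}
V. E. Shamanskii,
\emph{A modification of Newton's method},
Ukrainian Mathematical Journal \textbf{19} (1967), 118--122.

\bibitem{Traub}
J. F. Traub,
\emph{Iterative Methods for the Solution of Equations},
Prentice-Hall, 1964.

\bibitem{Werner}
W. Werner,
\emph{\"Uber ein Verfahren der Ordnung $1+\sqrt2$ zur Nullstellenbestimmung},
Numerische Mathematik \textbf{32} (1979), 333--342.

\bibitem{Woz}
H. Wo\'zniakowski,
\emph{Maximal stationary iterative methods for the solution of operator equations},
SIAM Journal on Numerical Analysis \textbf{11} (1974), 934--949.
\end{thebibliography}
\end{document}
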